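\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\title{Reconstruction of Reflection Positive Stochastic Processes\\ beyond Total Subsemigroups}
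\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconstruction theorems of Jorgensen, Neeb and \'Olafsson obtain a reflection positive process indexed by a group $G$ from a positive representation of a subsemigroup $S$, provided that $G=S\cup S^{-1}$. In this article we extend the theorem for standard positive semigroup structures to a class of partial orders without crowns, and to two continuous parameters. For proper cones in $\R^d$ and pointed finitely generated submonoids of $\Z^d$ we determine the exact range of reconstruction. All standard structures can be realized if and only if $S$ is isomorphic to $\N_0$, $\N_0^2$, $\R_+$ or $\R_+^2$. All positive semigroup structures can be realized if and only if $S$ is total.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Reflection positivity is the axiom of Osterwalder and Schrader \cite{OS73} that turns a euclidean field into a Hilbert space with a positive Hamiltonian. Klein and Landau showed that, for one time variable, this passage can be reversed: a contraction semigroup with suitable positivity properties comes from a stationary process on the real line \cite{Kl78,KL75}.

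In \cite{JNO16}, Jorgensen, Neeb and \'Olafsson replace the real line by a Lie group $G$, the time reflection by an involution $\tau$, and the positive half line by a subsemigroup $S$ (see also \cite{NO18}). They prove two reconstruction theorems. One concerns general \emph{positive semigroup structures} \cite[Theorem~3.18]{JNO16}. The other concerns \emph{standard} ones, which are involutive representations of $S$ by Markov operators \cite[Theorem~3.22]{JNO16}. Both require $S$ to be \emph{total}, i.e., $G=S\cup S^{-1}$, and the authors ask how far one can go without this assumption. The difficulty is that a representation of $S$ prescribes joint distributions only along chains in $G$. If $S$ is not total, these distributions have to be fitted together.

It turns out that the two theorems behave differently. The standard case extends beyond total orders. Our reconstruction theorem (Theorem~\ref{thm:rec}) applies to orders that satisfy a finiteness condition and contain no \emph{crown}. They include all total orders, the order of $\N_0^2\subseteq\Z^2$, and non-total orders on some non-amenable groups. A limiting argument then covers the semigroups $\R_+^2\rtimes H$, among them the causal semigroup of the two-dimensional Poincar\'e group (Theorem~\ref{thm:plane}).

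For proper cones in $\R^d$ and pointed finitely generated submonoids of $\Z^d$, with $\tau=-\id$, nothing more is true. All standard structures can be realized precisely when $S$ is one of
\[ \N_0,\qquad \N_0^2,\qquad \R_+,\qquad \R_+^2, \]
and for general structures totality is necessary (Theorem~\ref{thm:class}). In particular, both theorems of \cite{JNO16} become false if totality is simply dropped. For three parameters there is a counterexample with $25$ states.

For non-total $S$, a given structure may be recovered as the cyclic part of the Osterwalder--Schrader Hilbert space, or as all of it. We call it \emph{realized} in the first case and, as in \cite{JNO16}, \emph{associated} in the second. All our counterexamples exclude even a realization, and Theorem~\ref{thm:rec} yields the stronger conclusion. For $\R_+^2$ we realize every standard structure, but we obtain the stronger conclusion only for semigroups with transition densities. Whether densities are needed there remains open.

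Several ingredients come from earlier work. Our construction inserts one Markov bridge at a time. For a single commuting square this is the coupling of Diaconis and Fill \cite{DF90}. For $\Z^2$ and countable state spaces it amounts to the known sequential update described in \cite[Section~2.3]{BP16}; compare also Pickard's fields \cite{Pi80}. To reach general orders we use a theorem of Kelly and Rival \cite{KR74}. The threshold between two and three parameters is familiar from the theorems of And\^o \cite{An63} and Parrott \cite{Pa70}, and from dilations of completely positive semigroups \cite{Sh08,SS20}. Those dilations act on Hilbert spaces or non-commutative algebras and do not provide a classical process. Pedersen and Sato \cite{PS04} found a gaussian convolution semigroup, indexed by the cone of positive semidefinite matrices, that belongs to no L\'evy process. We extend this phenomenon to all non-simplicial cones by means of the theorem of Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP21}. Our other obstructions rest on the classical quadrangle criterion for Latin squares and on the CHSH inequality \cite{CHSH69}.

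The plan of the article is the following. Section~\ref{sec:def} fixes the terminology. In Section~\ref{sec:poset} we construct Markov fields on ordered sets, and in Section~\ref{sec:rec} we derive the reconstruction theorems. Section~\ref{sec:obs} contains the counterexamples and the classification. Two measure theoretic lemmas are proved in the appendix.

\section{Positive semigroup structures and their realizations}\label{sec:def}

We first recall the notions of \cite[Sections~2 and~3.1]{JNO16}. Discrete groups count as Lie groups, semigroups contain $\1$, and representations are unital.

A \emph{symmetric semigroup} $(G,S,\tau)$ consists of a Lie group $G$, an involutive automorphism $\tau$, and a subsemigroup $S\supseteq(G^\tau)_0$ stable under $s^\sharp:=\tau(s)^{-1}$. We put $H(S):=S\cap S^{-1}$ and write $g\le g'$ if $g^{-1}g'\in S$. This induces a partial order on $G/H(S)$, which is preserved by $G$ and reversed by $\tau$.

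\begin{Definition}
(a) A \emph{positive semigroup structure} $(\cH,P,\cA,\Omega)$ consists of a strongly continuous $*$-representation $P$ of $(S,\sharp)$ by contractions on $\cH$, a commutative von Neumann algebra $\cA$ on $\cH$ normalized by $P_{H(S)}$, and a $P$-fixed unit vector $\Omega$. One requires that $\Omega$ is cyclic for the algebra generated by $\cA$ and $P_S$, and that
\[ \la f_1P_{s_1}f_2\cdots P_{s_{n-1}}f_n\Omega,\Omega\ra\ge0\qquad\text{for}\quad 0\le f_j\in\cA,\quad s_j\in S. \]

(b) A \emph{standard positive semigroup structure} consists of a $\sigma$-finite measure space $(M,\nu)$ and a representation $P$ of $S$ by positivity preserving operators on $\cA:=L^\infty(M,\nu)$. One requires that $P_s1=1$, that $\int (P_sf)f'\,d\nu=\int fP_{s^\sharp}f'\,d\nu$ for $f,f'\ge0$, and that the induced representation on $L^2(M,\nu)$ is strongly continuous. If $\nu(M)=1$, this is a special case of (a) with $\Omega=1$.
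\end{Definition}

\begin{Definition}
A \emph{$(G,S,\tau)$-measure space} is a measure space $(Q,\Sigma,\mu)$ together with
\begin{itemize}\itemsep0pt
\item a measure preserving action $U$ of $G$ on $L^\infty(Q,\mu)$, strongly continuous on $L^2(Q,\mu)$,
\item an $H(S)$-invariant $\sigma$-finite subalgebra $\Sigma_0\subseteq\Sigma$ whose translates generate $\Sigma$, and
\item a measure preserving involutive automorphism $\theta$ of $L^\infty(Q,\mu)$ which fixes $L^\infty(Q,\Sigma_0,\mu)$ pointwise and satisfies $\theta U_g\theta=U_{\tau(g)}$,
\end{itemize}
such that $\la\theta\Phi,\Phi\ra\ge0$ for $\Phi\in\cE_+$. Here $\cE_0$ and $\cE_\pm$ are the $L^2$-spaces of $\Sigma_0$ and of the $\sigma$-algebras generated by $U_{S^{\pm1}}\Sigma_0$, with orthogonal projections $E_0$ and $E_\pm$. The space is \emph{Markov} if $E_+E_-=E_+E_0E_-$.
\end{Definition}

In both definitions, strong continuity is equivalent to the continuity in measure used in \cite{JNO16}; see Remark~3.6 and Appendix~A there.

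Let $q\colon\cE_+\to\widehat\cE$ be the canonical map into the Hilbert space defined by the form $\la\theta\,\cdot,\cdot\ra$. This space carries a representation $\widehat U$ of $S$ and a representation of $L^\infty(Q,\Sigma_0,\mu)$ \cite[Lemma~3.16(a),(b)]{JNO16}. A structure is \emph{associated} to the measure space if it is isomorphic to these data.

\begin{Definition}
A $(G,S,\tau)$-measure space \emph{realizes} a positive semigroup structure if $L^\infty(Q,\Sigma_0,\mu)$ is identified with $\cA$ in such a way that
\begin{equation}\label{eq:chain}
\int_Q\prod_{j=1}^nU_{g_j}f_j\,d\mu=\la f_1P_{g_1^{-1}g_2}f_2\cdots P_{g_{n-1}^{-1}g_n}f_n\Omega,\Omega\ra
\end{equation}
for $g_1\le\dots\le g_n$ and $0\le f_j\in\cA$. In the standard case the right hand side means $\int_Mf_1P_{g_1^{-1}g_2}f_2\cdots f_n\,d\nu$.
\end{Definition}

\begin{Lemma}\label{lem:assoc}
Let $\widehat\cE_c\subseteq\widehat\cE$ be the smallest closed subspace that contains $q(\cE_0)$ and is invariant under $\widehat U$ and $\cA$. A structure is realized if and only if it is isomorphic to the one on $\widehat\cE_c$. If the space is Markov or $S$ is total, then $\widehat\cE_c=\widehat\cE$, so that a realized structure is associated.
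\end{Lemma}

\begin{proof}
For $\1\le g_1\le\dots\le g_n$ and integrable $f_j\in\cA$, the vectors
\[ q\Big(\prod_jU_{g_j}f_j\Big)=\widehat U_{g_1}f_1\widehat U_{g_1^{-1}g_2}f_2\cdots\widehat U_{g_{n-1}^{-1}g_n}q(f_n) \]
are total in $\widehat\cE_c$. The inner product of two of them is an integral along a chain
\[ \tau(g_n)\le\dots\le\tau(g_1)\le g_1'\le\dots\le g_m'. \]
After a translation, every integral along a chain arises in this way. So \eqref{eq:chain} says precisely that these vectors have the same inner products as the corresponding vectors built from $P$. If $S$ is total, the above products are total in $\cE_+$. In the Markov case $\widehat\cE=q(\cE_0)$ \cite[Proposition~3.3]{JNO16}.
\end{proof}

\begin{Example}\label{ex:nonunique}
Let $(G,S,\tau)=(\Z^2,\N_0^2,-\id)$, let $M=\{\pm1\}$ with the uniform measure, and put $P_sf=\int f\,d\nu$ for $s\ne0$. One Markov realization is given by independent signs $X_{(m,n)}$. Another one is given by $X_{(m,n)}=Z_{m+n}$ with independent signs $Z_k$. So the uniqueness assertion of \cite[Theorem~3.22]{JNO16} does not extend to $\N_0^2$.

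The average of the two measures is again a realization, with $\widehat\cE_c=q(\cE_0)$. For $\Phi=X_{(1,0)}X_{(0,1)}$ it gives $\la\theta\Phi,\Phi\ra=\frac12$ and $\|E_0\Phi\|^2=\frac14$. Hence $\widehat\cE_c\ne\widehat\cE$, and the cyclicity asserted in \cite[Lemma~3.16(f)]{JNO16} can fail for non-total $S$.
\end{Example}

\section{Markov fields indexed by ordered sets}\label{sec:poset}

In this section no group is present. We fix a partially ordered set $Y$ and ask when transition operators along $Y$ come from a process.

\subsection{Crowns}

\begin{Definition}
(a) Let $k\ge2$. A \emph{$k$-crown} in $Y$ is a family $(a_i,b_i)_{i\in\Z/k\Z}$ such that $a_i\le b_j$ holds exactly for $j\in\{i,i+1\}$, and no element of $Y$ lies above two of the $a_i$ and below two of the $b_j$. We call $Y$ \emph{crown-free} if it contains no $k$-crown for any $k\ge2$.

(b) A \emph{string} is a union $I_1\cup\dots\cup I_r$ of finite order intervals of $Y$ with $\max I_j<\min I_{j+1}$. We call $Y$ \emph{piecewise finite} if every finite subset lies in a string.
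\end{Definition}

The $2k$ elements of a crown are distinct and satisfy no further relations. For $k\ge3$ the last condition in (a) is automatic, and we recover the usual notion. The absence of $2$-crowns is the Riesz interpolation property: if $a_1,a_2\le b_1,b_2$, then $a_1,a_2\le z\le b_1,b_2$ for some $z$. A finite interval with this property is a lattice. So in a crown-free set every string is a crown-free lattice.

\begin{Example}\label{ex:orders}
(a) Total orders are crown-free. They are piecewise finite because points are intervals.

(b) Let $\mathcal T$ be a locally finite tree with base point $o$ and metric $d$. We order
\[ Y=\{(v,n)\in\mathcal T\times\Z\colon n\equiv d(o,v)\bmod2\}\qquad\text{by}\qquad (v,n)\le(w,m)\iff d(v,w)\le m-n. \]
Every finite set lies in a finite interval $[(o,-2n),(o,2n)]$.

Suppose that $Y$ contains a crown, and choose one that lies over a smallest finite subtree $\mathcal T'$. The fibre over a vertex is a chain, so $\mathcal T'$ has a leaf $v$ with a neighbor $v'\in\mathcal T'$. Among the elements over $\mathcal T'$, the least one strictly above $(v,n)$ is $(v',n+1)$, and the greatest one strictly below is $(v',n-1)$. Replacing an $a_i=(v,n)$ by the former, or a $b_j=(v,n)$ by the latter, therefore gives a crown again. Repeating this removes $v$, a contradiction. So $Y$ is crown-free.

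If $\mathcal T$ is a line, then $Y\cong\Z^2$ with the product order. For the Cayley tree of the free product $W$ of $r$ copies of $\Z/2\Z$, we obtain the order of the symmetric semigroup
\[ G=\{(w,n)\in W\times\Z\colon n\equiv|w|\bmod2\},\quad S=\{(w,n)\in G\colon|w|\le n\},\quad\tau(w,n)=(w,-n). \]
For $r\ge3$ this group is not amenable.
\end{Example}

We call an element of a finite lattice \emph{removable} if it has exactly one lower cover and exactly one upper cover. Its complement is then a sublattice.

\begin{Lemma}\label{lem:KR}
Every finite crown-free lattice $L$ with $|L|\ge3$ has a removable element.
\end{Lemma}

\begin{proof}
By \cite[Theorem~3.1]{KR74}, a finite lattice without $k$-crowns, $k\ge3$, is dismantlable, i.e., it has an increasing chain of sublattices of all cardinalities $1,\dots,|L|$. So $L\setminus\{x\}$ is a sublattice for some $x$, and $x$ has at most one cover on each side. If $x$ is not removable, it is the least or the greatest element. Then either $L$ is a chain with three elements, or by induction $L\setminus\{x\}$ has a removable element, which is also removable in $L$.
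\end{proof}

\subsection{Transition systems}

\begin{Definition}
A \emph{transition system} on $Y$ consists of $\sigma$-finite measure spaces $(M_y,\nu_y)$ and, for comparable $x,y$, of positivity preserving unital operators $P_{xy}\colon L^\infty(M_y)\to L^\infty(M_x)$. We require $P_{xx}=\id$ and
\[ P_{xy}P_{yz}=P_{xz}\quad(x\le y\le z),\qquad \int fP_{xy}f'\,d\nu_x=\int(P_{yx}f)f'\,d\nu_y\quad(f,f'\ge0). \]
A \emph{joining} over $Y$ is a measure $\mu$ on $\prod_yM_y$ under which each coordinate $X_y$ has distribution $\nu_y$. It is a \emph{Markov field} if
\begin{itemize}\itemsep0pt
\item[(M1)] $\E(f(X_y)\mid X_x)=(P_{xy}f)(X_x)$ for $x\le y$, and
\item[(M2)] for each $c\in Y$, the families $(X_y)_{y\le c}$ and $(X_y)_{y\ge c}$ are conditionally independent given $X_c$.
\end{itemize}
\end{Definition}

Only the algebras $L^\infty(M_y)$ with their integrals matter, and we choose the spaces $M_y$ as in Appendix~\ref{app}. We abbreviate $\mu(\Phi):=\int\Phi\,d\mu$. All conditional expectations below exist because the $\nu_y$ are $\sigma$-finite. The adjointness relation shows that each $P_{xy}$ preserves bounded monotone limits.

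Conditions (M1) and (M2) pass to subsets of $Y$ and do not change if the order is reversed. Over a finite chain $y_1<\dots<y_n$ there is exactly one Markov field $\nu_{y_1\dots y_n}$, the usual Markov chain, with moments $\int f_1P_{y_1y_2}f_2\cdots f_n\,d\nu_{y_1}$.

Let $\mu$ be a Markov field and $a<b$. Let $\Phi_-$ and $\Phi_+$ be bounded non-negative functions of $(X_y)_{y\le a}$ and $(X_y)_{y\ge b}$, respectively. Write $\varphi_-(X_a)=\E(\Phi_-\mid X_a)$ and $\varphi_+(X_b)=\E(\Phi_+\mid X_b)$. Then
\begin{equation}\label{eq:cut}
\mu\big(\Phi_-\,h(X_a,X_b)\,\Phi_+\big)=\nu_{ab}\big(\varphi_-(X_a)\,h(X_a,X_b)\,\varphi_+(X_b)\big)\qquad\text{for}\quad h\ge0.
\end{equation}
For product functions $h$ this follows from (M2) at $b$ and at $a$, and in general by a monotone class argument. In particular:
\begin{itemize}
\item[$(*)$] A Markov field over a string $I_1\cup\dots\cup I_r$ is determined by its marginals over the $I_j$.
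\end{itemize}

Now let $L$ be a finite lattice with a transition system, and let $x\in L$ be removable with covers $a<x<b$. For $f\in L^\infty(M_x)$ put
\[ \beta_xf:=\E_{\nu_{axb}}\big(f(X_x)\mid X_a,X_b\big). \]
For a Markov field $\mu'$ over $L\setminus\{x\}$, Lemma~\ref{lem:mom} provides a joining $J_x\mu'$ over $L$ with
\begin{equation}\label{eq:insert}
(J_x\mu')\big(\Phi\,f(X_x)\big)=\mu'(\Phi\,\beta_xf)
\end{equation}
for $f\ge0$ and all functions $\Phi\ge0$ of the remaining variables. Its marginal over $L\setminus\{x\}$ is $\mu'$.

\begin{Lemma}\label{lem:insert}
$J_x\mu'$ is a Markov field.
\end{Lemma}

\begin{proof}
We check (M2) at $c$. If $c$ and $x$ are incomparable, there is nothing to prove. If $c<x$, then $c\le a<b$. By \eqref{eq:insert}, a factor $f(X_x)$ may be replaced by $\beta_xf$, which depends only on variables above $c$. So (M2) at $c$ follows from (M2) for $\mu'$. The case $c>x$ is symmetric.

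The elements strictly below $x$ are those below $a$, and the elements strictly above $x$ are those above $b$. From \eqref{eq:cut} with $h=\beta_xf$ we get
\[ (J_x\mu')\big(\Phi_-f(X_x)\Phi_+\big)=\nu_{axb}\big(\varphi_-(X_a)f(X_x)\varphi_+(X_b)\big)=\int(P_{xa}\varphi_-)\,f\,(P_{xb}\varphi_+)\,d\nu_x. \]
This gives (M2) at $x$, and also (M1) for the pairs containing $x$.
\end{proof}

\begin{Proposition}\label{prop:finite}
To each transition system on a finite crown-free lattice $L$ one can assign a Markov field $\mu_L$, in a unique way, such that $\mu_L=J_x\mu_{L\setminus\{x\}}$ for every removable $x$. The marginal of $\mu_L$ over an interval $I\subseteq L$ is $\mu_I$.
\end{Proposition}

\begin{proof}
We use induction on $|L|$. For $|L|\le2$ there is only one Markov field. For $|L|\ge3$, Lemmas~\ref{lem:KR} and~\ref{lem:insert} reduce the first assertion to the independence of $J_x\mu_{L\setminus\{x\}}$ from $x$.

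Let $x\ne x'$ be removable. Each stays removable when the other one is deleted. So we have to compare $J_xJ_{x'}\mu''$ with $J_{x'}J_x\mu''$, where $\mu''=\mu_{L\setminus\{x,x'\}}$. We evaluate both on $\Phi f(X_x)f'(X_{x'})$. If neither element covers the other, both give $\mu''(\Phi\,\beta_xf\,\beta_{x'}f')$. Otherwise we may assume that $a<x<x'<b$ are successive covers. Under $\nu_{axx'b}$ we have
\[ \E(f(X_x)\mid X_a,X_{x'})=\E(f(X_x)\mid X_a,X_{x'},X_b), \]
and likewise for $x'$. Hence both measures give
\[ \mu''\Big(\Phi\,\E_{\nu_{axx'b}}\big(f(X_x)f'(X_{x'})\mid X_a,X_b\big)\Big). \]

Next let $I=[c,d]$ with $c<d$, and pick a removable $x\in L$ with covers $a<x<b$. If $x\notin I$, we apply the induction hypothesis to $L\setminus\{x\}$. If $c<x<d$, then $x$ is removable in $I$ with the same covers, and the marginal over $I$ is $J_x\mu_{I\setminus\{x\}}=\mu_I$. If $x=c$, then $I=\{x\}\cup[b,d]$ and $|I|<|L|$. By induction, applied to $L\setminus\{x\}$ and to $I$, both $\mu_L$ and $\mu_I$ have the marginal $\mu_{[b,d]}$, and $(*)$ applies. The case $x=d$ is symmetric.
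\end{proof}

\begin{Theorem}\label{thm:poset}
For a piecewise finite ordered set $Y$, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[\rm(a)] $Y$ is crown-free.
\item[\rm(b)] Every transition system on $Y$ has a Markov field.
\item[\rm(c)] Every transition system on $Y$ has a joining satisfying {\rm(M1)}.
\end{itemize}
In this case the Markov field can be chosen invariant under all automorphisms of the transition system, including those that reverse the order.
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b): The strings in $Y$ are directed by inclusion. If $L\subseteq L'$ are strings, then the intervals $I_j$ that form $L$ are also intervals of $L'$. By Proposition~\ref{prop:finite} and $(*)$, the marginal of $\mu_{L'}$ over $L$ is $\mu_L$. Lemma~\ref{lem:mom} gives a joining over $Y$ with these marginals. It satisfies (M1) and (M2), since these can be tested on finitely many variables. The construction involves no choices and is symmetric under reversal of the order, which proves the invariance.

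(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a): Let $(a_i,b_i)$ be a crown, and let $D$ be the union of the intervals $[a_i,b_j]$, which is order convex. For $z\in D$, put $r(z)=b_j$ if $b_j$ is the only top element of the crown above $z$. Otherwise there is only one $a_i\le z$, and we put $r(z)=a_i$. Then $r$ is a monotone retraction of $D$ onto the crown.

Let $M_z=\{\pm1\}$ with the uniform measure for $z\in D$, and let $M_z$ be a point otherwise. For $z\le z'$ in $D$, let $P_{zz'}$ be induced by the sign change if $(r(z),r(z'))=(a_1,b_1)$, and by the identity in all other cases. The remaining operators are given by integration. This is a transition system, because $D$ is convex and a crown contains no chain with three elements. Condition (M1) forces $X_{b_1}=-X_{a_1}$, and $X_{b_j}=X_{a_i}$ on all other edges of the crown. This is impossible.
\end{proof}

\section{Reconstruction for non-total subsemigroups}\label{sec:rec}

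We now apply these results to a standard positive semigroup structure $(M,\nu,P)$ for $(G,S,\tau)$. We write $\cD$ for the space of real functions in $L^1(M,\nu)\cap L^\infty(M,\nu)$.

\subsection{Crown-free orders}

For $h\in H(S)$, the operator $P_h$ is a measure preserving automorphism of $L^\infty(M,\nu)$ \cite[Remark~3.6]{JNO16}. It is unitary on $L^2(M,\nu)$, so that $P_{\tau(h)}=(P_h^*)^{-1}=P_h$.

Let $Y=G/H(S)$ and choose representatives $\dot y\in y$, with $\1$ representing $H(S)$. Then $M_y:=M$, the operators $P_{xy}:=P_{\dot x^{-1}\dot y}$ for $x\le y$, and their adjoints form a transition system. For $g=\dot yh$ with $h\in H(S)$ we put $f_g:=(P_hf)(X_y)$. Then $f_{gh}=(P_hf)_g$ for all $g\in G$ and $h\in H(S)$, and (M1) reads
\begin{equation}\label{eq:two}
\mu(f_g\,f'_{gs})=\int_MfP_sf'\,d\nu\qquad\text{for}\quad g\in G,\quad s\in S,\quad f,f'\in\cD.
\end{equation}
The substitutions
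\[ U_{g'}f_g:=f_{g'g}\qquad\text{and}\qquad\theta f_g:=f_{\tau(g)} \]
are therefore well defined, and each $U_{g'}$ is an automorphism of the transition system. Since $\tau(g)=\tau(gs)s^\sharp$ and $P_{s^\sharp}=P_s^*$, the map $\theta$ is an order reversing automorphism. We let $\Sigma_0$ be generated by the functions $f_\1$.

\begin{Lemma}\label{lem:cont}
Suppose that, for each $\1$-neighborhood $V$, the products of two elements of $V\cap(S\cup S^{-1})$ form a $\1$-neighborhood. Then, for each $G$-invariant joining $\mu$ with {\rm(M1)}, the representation $U$ on $L^2(\mu)$ is strongly continuous.
\end{Lemma}

\begin{proof}
For $f\in\cD$, the function $\delta(g):=\|f_g-f_\1\|_2$ is symmetric and subadditive. By \eqref{eq:two}, $\delta(s)^2=2\la f-P_sf,f\ra$ for $s\in S$. Hence $\delta(g)\to0$ for $g\to\1$, and $g\mapsto f_g$ is continuous in $L^2$. So finite products of such bounded functions have continuous orbits, and these products are total in $L^2(\mu)$.
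\end{proof}

\begin{Theorem}[Reconstruction Theorem -- Crown-Free Case]\label{thm:rec}
Let $(G,S,\tau)$ be a symmetric semigroup for which $S\cup S^{-1}$ is a neighborhood of $\1$ and $G/H(S)$ is piecewise finite and crown-free. Then every standard positive semigroup structure for $(G,S,\tau)$ is associated to a Markov $(G,S,\tau)$-measure space.
\end{Theorem}

\begin{proof}
Let $\mu$ be the invariant Markov field from Theorem~\ref{thm:poset}. By Lemma~\ref{lem:mom}, $U_g$ and $\theta$ define measure preserving automorphisms of $L^\infty(\mu)$, and clearly $\theta U_g\theta=U_{\tau(g)}$. The action is continuous by Lemma~\ref{lem:cont}. Condition (M2) at the base point means $E_+E_-=E_+E_0E_-$. For $\Phi\in\cE_+$ we have $\theta\Phi\in\cE_-$, so that
\[ \la\theta\Phi,\Phi\ra=\la E_0\theta\Phi,E_0\Phi\ra=\|E_0\Phi\|^2\ge0. \]
Finally, (M1) and (M2) imply \eqref{eq:chain}, and Lemma~\ref{lem:assoc} applies.
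\end{proof}

The neighborhood condition is automatic if $G$ is discrete or $S$ is total. In view of Example~\ref{ex:orders}(a), the theorem contains the existence part of \cite[Theorem~3.22]{JNO16}.

\subsection{Two continuous parameters}

Let $H$ be a Lie group and $\alpha\colon H\to\mathrm{GL}_2(\R)$ a smooth representation that preserves the quadrant $\R_+^2$. We consider
\begin{equation}\label{eq:plane}
G=\R^2\rtimes_\alpha H,\qquad S=\R_+^2\rtimes_\alpha H,\qquad\tau(y,h)=(-y,h).
\end{equation}
For $H=\R$ and $\alpha(t)=\mathrm{diag}(e^t,e^{-t})$ this is the two-dimensional Poincar\'e group in light cone coordinates.

\begin{Theorem}[Reconstruction Theorem -- Two Parameters]\label{thm:plane}
Every standard positive semigroup structure for \eqref{eq:plane} is realized by a $(G,S,\tau)$-measure space with
\begin{equation}\label{eq:weakM}
E_-U_sf=P_sf\qquad\text{for}\quad s\in S,\quad f\in\cE_0.
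\end{equation}
If $\alpha$ is trivial and $P_y$ has an integral kernel with respect to $\nu$ for each $y$ in the interior of $\R_+^2$, then the space can be chosen Markov, so that the structure is associated to it.
\end{Theorem}

\begin{proof}
Here $Y=\R^2$, $P_{xy}=P_{y-x}$, and $U_hf(X_y)=(P_hf)(X_{\alpha(h)y})$. A \emph{monomial} is a non-empty finite product of functions $f(X_y)$ with $f\in\cD$. Put $H_0:=\ker\alpha$. Let $\cK$ be the set of joinings $\mu$ over $\R^2$ that satisfy (M1) and the following conditions:
\begin{itemize}\itemsep0pt
\item[(K1)] $\mu$ is invariant under $\R^2\times H_0$ and $\theta$.
\item[(K2)] $\mu(\theta\Phi\cdot\Phi)\ge0$ for real linear combinations $\Phi$ of monomials supported in $\R_+^2$.
\item[(K3)] $\mu(\Phi f(X_y))=\mu(\Phi\,(P_yf)(X_0))$ for $y\in\R_+^2$, $f\in\cD$ and monomials $\Phi$ supported in $-\R_+^2$.
\end{itemize}
This set is convex. By Lemma~\ref{lem:cpt} it is compact with respect to the convergence of moments.

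\emph{Step 1: $\cK$ is not empty.} We apply Theorem~\ref{thm:rec} and Example~\ref{ex:orders}(b) to the discrete group $2^{-n}\Z^2\times H_0$. This gives a Markov field over $2^{-n}\Z^2$. We extend it to a joining $\mu_n$ over $\R^2$ by setting $X_y:=X_{[y]_n}$, where $[y]_n:=2^{-n}\lfloor2^ny\rfloor$. As rounding is monotone, we have for $x\le y$ and $f,f'\in\cD$
\[ \mu_n\big(f(X_x)f'(X_y)\big)=\la f,P_{[y]_n-[x]_n}f'\ra\longrightarrow\la f,P_{y-x}f'\ra. \]
By Lemma~\ref{lem:cpt}, a subnet converges to a joining $\mu$ with (M1).

Each instance of (K1)--(K3) that involves only dyadic points and translations holds for $\mu_n$ when $n$ is large, and hence for $\mu$. Further, (M1) gives $\|f(X_x)-f(X_y)\|_2^2=2\la f-P_{y-x}f,f\ra$ for $x\le y$. Comparing two arbitrary points with their infimum, we see that $y\mapsto f(X_y)\in L^2(\mu)$ is continuous. So (K1)--(K3) extend to all points, and $\mu\in\cK$.

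\emph{Step 2: invariance under $H$.} Each $U_h$ commutes with $\theta$, normalizes $U_{\R^2\times H_0}$ and preserves both quadrants, and $P_hP_y=P_{\alpha(h)y}P_h$. So $H/H_0\cong\alpha(H)$ acts on $\cK$ by continuous affine maps. The diagonal matrices in $\alpha(H)$ form an abelian subgroup of index at most two. This subgroup has a fixed point by the Markov--Kakutani theorem, and averaging over the cosets gives an $H$-fixed point in $\cK$.

For this fixed point, $U$ is continuous by Lemma~\ref{lem:cont}, and (K2) is reflection positivity. Condition (K3) gives \eqref{eq:weakM}, and repeated use of \eqref{eq:weakM} and the $G$-invariance gives \eqref{eq:chain}.

\emph{Step 3: the Markov property.} If $\alpha$ is trivial, we can use the limit $\mu$ from Step~1 itself. Let $s$ be a dyadic interior point of $\R_+^2$, and let $p_s$ be the kernel of $P_s$. Let $\Phi_-$ and $\Phi_+$ be monomials supported at dyadic points of $-\R_+^2$ and $s+\R_+^2$, respectively. Write
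\[ \psi_n(X_0)=\E_{\mu_n}(\Phi_-\mid X_0),\qquad\varphi_n(X_s)=\E_{\mu_n}(\Phi_+\mid X_s), \]
and define $\psi$ and $\varphi$ in the same way for $\mu$. These functions are uniformly bounded, and along our subnet $\psi_n\to\psi$ and $\varphi_n\to\varphi$ in the weak-$*$ topology. Hence $\psi_n\otimes\varphi_n\to\psi\otimes\varphi$ in the weak-$*$ topology of $L^\infty(M\times M)$. For $f\in\cD$ and large $n$, \eqref{eq:cut} gives
\[ \mu_n\big(\Phi_-f(X_0)\Phi_+\big)=\iint f(m)p_s(m,m')\,\psi_n(m)\varphi_n(m')\,d\nu(m)\,d\nu(m'). \]
Since $f(m)p_s(m,m')$ is integrable, we can pass to the limit and obtain $E_0(\Phi_-\Phi_+)=\psi\cdot P_s\varphi$. The same argument without $\Phi_-$ gives $E_0\Phi_+=P_s\varphi$. Therefore $\la\Phi_-,\Phi_+\ra=\la E_0\Phi_-,E_0\Phi_+\ra$. As $s$ varies, these monomials are total in $\cE_-$ and $\cE_+$ by continuity, which proves the Markov property.
\end{proof}

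\section{Obstructions to reconstruction}\label{sec:obs}

Throughout this section $\tau=-\id$, so that all operators $P_s$ are selfadjoint. We assume that $d\ge1$, that
\begin{equation}\label{eq:class}
S\ \text{is a closed convex cone in}\ G=\R^d\quad\text{or a finitely generated submonoid of}\ G=\Z^d,
\end{equation}
and that $S\cap-S=\{0\}$ and $S-S=G$. None of the arguments below uses reflection positivity of the process.

\subsection{Latin squares}

\begin{Proposition}\label{prop:latin}
For $d\ge3$, the semigroups $\N_0^d$ and $\R_+^d$ have a standard positive semigroup structure on a space with $25$ points that cannot be realized.
\end{Proposition}

\begin{proof}
We define a product on $\{0,\dots,4\}$ by the Latin square
\[ \begin{matrix}0&1&2&3&4\\1&0&3&4&2\\2&4&0&1&3\\3&2&4&0&1\\4&3&1&2&0\end{matrix} \]
It is cancellative with neutral element $0$. It is not associative, because $1\cdot1=0$ is impossible in a group of order five.

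Let $M$ be the set of triples $(r,c,r\cdot c)$ with the uniform measure, and let $\Pi_i$ be the conditional expectation given the $i$th coordinate. Any two coordinates are independent, so $\Pi_i\Pi_j$ is the projection onto the constants for $i\ne j$. Hence the $\Pi_i$ commute, and
\[ P_s:=\prod_{i=1}^3\big(e^{-s_i}\id+(1-e^{-s_i})\Pi_i\big) \]
is a standard structure. A matrix entry of $P_{e_i}$ is positive exactly if the two triples have the same $i$th coordinate.

Consider a realization on the unit cube spanned by $e_1,e_2,e_3$. Almost surely, the $i$th coordinate is constant along the edges in direction $e_i$. So we may write $X_{(i,j,k)}=(r_{jk},c_{ik},t_{ij})$, and
\begin{equation}\label{eq:quad}
r_{j0}\cdot c_{i0}=r_{j1}\cdot c_{i1}\qquad\text{for}\quad i,j\in\{0,1\}.
\end{equation}
By \eqref{eq:chain} for the chain $(0,0,0)<(1,0,0)<(1,1,0)<(1,1,1)$, the tuple $(r_{00},c_{00},c_{10},r_{10},r_{11})$ takes every value with positive probability. Given $x,y,z$, we choose the value $(x\cdot y,z,0,y,0)$. For $(i,j)=(1,1),(1,0),(0,1)$, relation \eqref{eq:quad} successively gives $c_{11}=y$, $r_{01}=x$ and $c_{01}=y\cdot z$. For $(i,j)=(0,0)$ it then gives $(x\cdot y)\cdot z=x\cdot(y\cdot z)$, a contradiction.
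\end{proof}

\subsection{Gaussian convolution semigroups}

\begin{Proposition}\label{prop:gauss}
If the cone $S\subseteq\R^d$ is not isomorphic to $\R_+^d$, then some standard positive semigroup structure on the torus $\R^2/\Z^2$ cannot be realized. Its operators $P_s$ have integral kernels for $s$ in the interior of $S$.
\end{Proposition}

\begin{proof}
By the main theorem of \cite{ALPP21}, the minimal and maximal tensor products of two proper cones coincide only if one of the cones is simplicial. We apply this to the dual cone $S^*$ and the cone $\Sym_2(\R)_+$ of positive semidefinite matrices. We obtain a linear map $\Lambda\colon\R^d\to\Sym_2(\R)$ with $\Lambda(S)\subseteq\Sym_2(\R)_+$ that lies outside the closed convex cone generated by the maps
\begin{equation}\label{eq:sep}
g\mapsto\la w,g\ra B,\qquad w\in S^*,\quad B\in\Sym_2(\R)_+.
\end{equation}
Let $P_s$ be the convolution with the image on the torus of the centered gaussian measure with covariance $\Lambda(s)$. For interior $s$ the matrix $\Lambda(s)$ is invertible. Otherwise all values of $\Lambda$ would have a common kernel, and $\Lambda$ would be of the form \eqref{eq:sep}.

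Suppose that a stationary process $(X_g)$ realizes $P$. Let $D(g,h)\in[-\frac12,\frac12[^2$ represent $X_h-X_g$, so that $|D(g,h)|$ is the distance of $X_g$ and $X_h$. For some constant $c$,
\begin{equation}\label{eq:four}
\E|D(g,h)|^4\le c|h-g|^2.
\end{equation}
For $h-g\in S$ this is a gaussian estimate. The general case follows by the triangle inequality, because every vector is a difference of two elements of $S$ of comparable length.

Put $\Psi_t(g):=t^{-1}\E\big(D(0,tg)D(0,tg)^\top\big)$ and fix $g,h$. By \eqref{eq:four}, the relation $D(tg,th)=D(0,th)-D(0,tg)$ holds outside an event of probability $O(t^2)$. Stationarity and the Cauchy--Schwarz inequality give, for $v\in\R^2$,
\begin{equation}\label{eq:neg}
\la\Psi_t(h-g)v,v\ra=t^{-1}\big\|\la v,D(0,th)\ra-\la v,D(0,tg)\ra\big\|_2^2+O(t).
\end{equation}
Choose a dilation invariant mean on the bounded functions on $]0,\infty[$ that extends $\lim_{t\to0}$. Let $\Psi(g)$ be the mean of $t\mapsto\Psi_t(g)$. Then $\Psi=\Lambda$ on $S$, and $\Psi$ is positively homogeneous of degree one with $\|\Psi(g)\|\le\sqrt c\,|g|$. By \eqref{eq:neg}, each function $\psi_v:=\la\Psi(\cdot)v,v\ra$ is even and conditionally negative definite.

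By the theorems of Schoenberg and Bochner, $e^{-\psi_v}$ is the Fourier transform of a probability measure, which is symmetric and $1$-stable. The spectral representation of such laws \cite[Section~2.4]{ST94} provides a \emph{unique} finite symmetric measure $\sigma_v$ on the unit sphere with
\[ \psi_v(g)=\int|\la w,g\ra|\,d\sigma_v(w). \]
By uniqueness, each linear relation among the $\psi_v$ also holds for the $\sigma_v$. So $\sigma_v$ is quadratic in $v$, i.e., $\sigma_v=\la\sigma(\cdot)v,v\ra$ for a measure $\sigma$ with values in $\Sym_2(\R)_+$.

As $\Psi$ is additive on $S$, we have $|\la w,s+s'\ra|=|\la w,s\ra|+|\la w,s'\ra|$ for $\sigma$-almost all $w$ and all $s,s'$ in a countable dense subset of $S$. So $\sigma$ is concentrated on $S^*\cup-S^*$, and
\[ \Lambda(s)=2\int_{S^*}\la w,s\ra\,d\sigma(w)\qquad\text{for}\quad s\in S. \]
This contradicts the choice of $\Lambda$.
\end{proof}

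\subsection{Violations of a Bell inequality}

Put $\eps_{22}=-1$ and $\eps_{11}=\eps_{12}=\eps_{21}=1$. The CHSH inequality \cite{CHSH69} is the elementary estimate
\begin{equation}\label{eq:chsh}
\sum_{i,j}\eps_{ij}Z_iZ_j'\le|Z_1'+Z_2'|+|Z_1'-Z_2'|\le2\qquad\text{for}\quad Z_i,Z_j'\in[-1,1].
\end{equation}
We construct one selfadjoint operator $T$ whose powers lead to the value $2\sqrt2$ in the limit. It acts on a clock, which almost always advances, and on two spins.

Let $N\subseteq\N_0$ be a finitely generated submonoid, and write $m\preceq n$ for $n-m\in N$. Let $a_1,a_2,b_1,b_2\in\{0,\dots,u\}$ satisfy $a_i\preceq b_j$ for all $i,j$. We assume that $a_1,a_2$ are incomparable and that $b_1,b_2$ are incomparable.

For a \emph{level} $n\in\{0,\dots,u\}$, let $p$ be the number of $i$ with $a_i\preceq n$, and let $p'$ be the number of $j$ with $n\preceq b_j$. Put $v_1=(e_1+e_2)/\sqrt2$ and $v_2=(e_1-e_2)/\sqrt2$ in $\R^2$. We define the type of $n$ and a matrix $B_n$ with orthogonal rows as follows:
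\[
\begin{array}{c|l|l}
\text{type}&\text{condition}&\text{rows of }B_n\\\hline
0&p=0&R^{n-u-1}e_1,\ \ R^{n-u-1}e_2\\
1&p=1,\ p'=2,\ a_i\preceq n&v_i,\ \ R^{n-u-1}v_{3-i}\\
2&p=2,\ p'=2&e_1,\ \ e_2\\
3&p\ge1,\ p'=1,\ n\preceq b_j&e_j,\ \ R^{n+1}e_{3-j}\\
4&p\ge1,\ p'=0&R^{n+1}e_1,\ \ R^{n+1}e_2
\end{array}
\]
Here $R$ is a large parameter. The type is non-decreasing along $\preceq$. The $a_i$ have type~$1$ and the $b_j$ have type~$3$. Put $A_{mn}:=B_mB_n^{-1}$, so that
\[ A_{lm}A_{mn}=A_{ln}\qquad\text{and}\qquad(A_{a_ib_j})_{11}=\la v_i,e_j\ra=\eps_{ij}/\sqrt2. \]
Let $K_n$ be the closed unit disc if $n$ has type~$2$, and the square $[-1,1]^2$ otherwise.

Let $m\preceq n$ and $m\ne n$. For $R\to\infty$, the matrix $A_{mn}$ tends to $0$ if $m$ has type~$0$ or $n$ has type~$4$. In the other cases the limit is
\[
\begin{array}{c|cccccc}
\text{types of }m,n&1,1&1,2&1,3&2,2&2,3&3,3\\\hline
\lim A_{mn}&e_1e_1^\top&e_1v_i^\top&\la v_i,e_j\ra e_1e_1^\top&\id&e_je_1^\top&e_1e_1^\top
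\end{array}
\]
Each limit $A$ satisfies $|x^\top Ay|\le1$ on $K_m\times K_n$. Given $0<\rho<1$, we can therefore fix $R$ such that
\begin{equation}\label{eq:Abound}
\rho\,|x^\top A_{mn}y|\le1\qquad\text{for}\quad m\preceq n,\quad m\ne n,\quad x\in K_m,\quad y\in K_n.
\end{equation}

Let $0<\eta\le(1-\rho)/2$. On $M:=\{0,\dots,u\}\times\{\pm1\}^2$ we take the probability measure with $\nu(n,x)$ proportional to $\eta^{-n}$. We define a tridiagonal stochastic matrix $C$ and a matrix $F$ of $(2\times2)$-blocks by
\begin{align*}
C(n,n+1)&=\rho,& C(n+1,n)&=\eta\rho,\\
F(n,n+1)&=\rho^2A_{n,n+1},& F(n+1,n)&=\eta\rho^2A_{n,n+1}^\top.
\end{align*}
All other blocks of $F$ vanish. The diagonal of $C$ is determined by the row sums, so that $C(n,n)\ge(1-\rho)/2$. Let $T$ be the operator on $L^2(M,\nu)$ with the matrix $\frac14\big(C(m,n)+x^\top F(m,n)y\big)$. It is selfadjoint and $T1=1$. Since $\sum_yy=0$ and $\frac14\sum_yyy^\top=\id$, we have
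\begin{equation}\label{eq:Tk}
T^k\big((m,x),(n,y)\big)=\tfrac14\big(C^k(m,n)+x^\top F^k(m,n)y\big)\qquad\text{for}\quad k\ge1.
\end{equation}
Let $\cA$ be the algebra of functions on $M$ that are constant on each level of type~$2$. Let $\cH$ be the subspace generated from $1$ by $\cA$ and $(T^k)_{k\in N}$.

\begin{Lemma}\label{lem:bell}
For sufficiently small $\eta$, the operators $T^k$, $k\in N$, are contractions on $\cH$, and
\[ \la f_1T^{k_1}f_2\cdots T^{k_{n-1}}f_n,1\ra\ge0\qquad\text{for}\quad0\le f_j\in\cA,\quad k_j\in N. \]
If no level has type~$2$, these operators are positivity preserving.
\end{Lemma}

\begin{proof}
We claim that, for small $\eta$ and each of the finitely many generators $k\ge1$ of $N$,
\begin{equation}\label{eq:dom}
|x^\top F^k(m,n)y|\le C^k(m,n)\qquad\text{for}\quad x\in K_m,\quad y\in K_n.
\end{equation}
Both sides vanish for $|m-n|>k$. For $n=m+k$ we have $C^k(m,n)=\rho^k$ and $F^k(m,n)=\rho^{2k}A_{mn}$, so that \eqref{eq:Abound} applies. The case $m=n+k$ follows by transposition and multiplication with $\eta^k$.

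Let $|m-n|<k$ and $r:=\max(m-n,0)$. A path from $m$ to $n$ with $k$ steps $\pm1$ has at least $r+1$ downward steps, so $F^k(m,n)=O(\eta^{r+1})$. On the other hand, the chain $C$ can go directly to $n$ and wait there, so $C^k(m,n)\ge c\eta^r$ with $c>0$ independent of $\eta$. This proves \eqref{eq:dom}.

Let $\cC$ be the cone of functions that have the form $c+\la w,x\ra$ with $|w|\le c$ on each level of type~$2$, and are non-negative on all other levels. For $f\in\cC$ put $c_n=\frac14\sum_yf(n,y)$ and $w_n=\frac14\sum_yf(n,y)y$. Then $c_n\ge0$ and $w_n\in c_nK_n$. By \eqref{eq:dom}, the affine function
\[ x\mapsto(T^kf)(m,x)=\sum_n\big(C^k(m,n)c_n+x^\top F^k(m,n)w_n\big) \]
is non-negative on $K_m$. So $\cC$ is invariant under $T^k$ for the generators $k$, hence for all $k\in N$. It is also invariant under the positive elements of $\cA$, it contains $1$, and $\la f,1\ra\ge0$ on $\cC$. This proves both positivity statements.

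Finally, $T^k$ preserves $(\cC-1)\cap(1-\cC)$, which is a bounded neighborhood of $0$ in $\cC-\cC$. So $T^k$ is power bounded on $\cH$. Being selfadjoint, it is a contraction there.
\end{proof}

Let $\chi_n$ be the indicator function of level $n$, and put $\xi_n(m,x):=\chi_n(m)x_1$ and $\nu_0:=\la\chi_0,1\ra>0$. Then $\chi_n,\xi_{a_i},\xi_{b_j}\in\cA$, and \eqref{eq:Tk} gives
\begin{equation}\label{eq:corr}
\la\chi_0T^{a_i}\xi_{a_i}T^{b_j-a_i}\xi_{b_j},1\ra=\nu_0\,\rho^{a_i}\big(F^{b_j-a_i}(a_i,b_j)\big)_{11}=\nu_0\,\rho^{2b_j-a_i}\,\frac{\eps_{ij}}{\sqrt2}.
\end{equation}

\begin{Proposition}\label{prop:affine}
If the finitely generated monoid $S\subseteq\Z^d$ is not isomorphic to $\N_0^d$, then some standard positive semigroup structure on a finite set cannot be realized.
\end{Proposition}

\begin{proof}
As $S\cap-S=\{0\}$, there is a linear functional $\ell_0$ that is positive on $S\setminus\{0\}$. So each element of $S$ is a sum of indecomposable ones.

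Suppose that the order has the interpolation property. If $0\le x\le s+t$ with $s,t\in S$, then interpolation between $0,x-t$ and $x,s$ gives $x=s'+t'$ with $0\le s'\le s$ and $0\le t'\le t$. Hence an indecomposable element below a sum of indecomposable ones is one of the summands. So decompositions are unique and $S\cong\N_0^d$, which we have excluded.

We thus find $g_1,g_2\le h_1,h_2$ with no element in between. After a translation, $g_1,g_2\in S$. The set
\[ D:=\{g_i+s,\ h_j-s\colon i,j\in\{1,2\},\ s\in S,\ \ell_0(s)\le4\max(\ell_0(h_1),\ell_0(h_2))\} \]
is finite. We choose a rational functional $\ell$ that is injective on $D$ and satisfies $\frac12\ell_0\le\ell\le2\ell_0$ on $S$. Suppose that $\ell(g_i+s_i)=\ell(h_j-t_j)$ for all $i,j$, with $s_i,t_j\in S$. Then these four elements lie in $D$, so they coincide, contrary to the choice of the $g_i$ and $h_j$.

After multiplying $\ell$ by a positive integer, we may assume $\ell(\Z^d)\subseteq\Z$. Put $N=\ell(S)$, $a_i=\ell(g_i)$, $b_j=\ell(h_j)$ and $u=\max(b_1,b_2)$. We have just seen that no $n$ satisfies $a_1,a_2\preceq n\preceq b_1,b_2$. So both pairs are incomparable and no level has type~$2$. By Lemma~\ref{lem:bell}, $P_s:=T^{\ell(s)}$ is a standard structure.

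In a realization, we apply \eqref{eq:chsh} to $Z_i=U_{g_i}\xi_{a_i}$ and $Z_j'=U_{h_j}\xi_{b_j}$, multiply by $\chi_0$, and integrate. As $0\le g_i\le h_j$, the relations \eqref{eq:chain} and \eqref{eq:corr} give $2\sqrt2\,\rho^{2u}\nu_0\le2\nu_0$. This is false for $\rho$ close to $1$.
\end{proof}

\begin{Proposition}\label{prop:two}
The semigroups $\N_0^2$ and $\R_+^2$ have a finite-dimensional positive semigroup structure that cannot be realized.
\end{Proposition}

\begin{proof}
We take $N=2\N_0+3\N_0$, $(a_1,a_2,b_1,b_2)=(2,3,7,8)$ and $u=11$, and put
\[ P_y:=\exp\big(y_1(T^2-\id)+y_2(T^3-\id)\big). \]
Each $P_y$ is a convex combination of the $T^k$, $k\in N$. By Lemma~\ref{lem:bell}, we obtain for either semigroup a positive semigroup structure on the cyclic subspace generated by $\Omega=1$.

Let $g_1=(1,0)$, $g_2=(0,1)$, $h_1=(2,1)$ and $h_2=(1,2)$. In a realization put
\[ W=\chi_0\cdot U_{(1,1)}\chi_5\cdot U_{(2,2)}\chi_{10},\qquad Z_i=U_{g_i}\xi_{a_i},\qquad Z_j'=U_{h_j}\xi_{b_j}. \]
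We compute $\mu(W)$ and $\mu(WZ_iZ_j')$ by \eqref{eq:chain} along the chain $0<g_i<(1,1)<h_j<(2,2)$. We expand each of its four steps as $e^{-1}\sum_kT^{2k}/k!$ or $e^{-1}\sum_kT^{3k}/k!$. The terms of $\mu(W)/\nu_0$ then have the form
\[ \frac{e^{-4}}{k_1!\,k_2!\,k_3!\,k_4!}\,C^{2k_1+3k_2}(0,5)\,C^{2k_3+3k_4}(5,10). \]
By the positivity in Lemma~\ref{lem:bell}, they dominate the absolute values of the corresponding terms of $\mu(WZ_iZ_j')/\nu_0$.

Now let $\rho\to1$, with $R$ and $\eta$ chosen accordingly. Then $C$ tends to the matrix of the shift $n\mapsto\min(n+1,11)$. As $2k+3k'=5$ forces $k=k'=1$, dominated convergence shows that only the term with all $k_l=1$ survives. For $\mu(W)/\nu_0$ this term is $e^{-4}\rho^{10}$. For $\mu(WZ_iZ_j')/\nu_0$ it is $e^{-4}\rho^{10+b_j-a_i}\eps_{ij}/\sqrt2$, by the computation \eqref{eq:corr}. Hence
\[ \frac1{\mu(W)}\sum_{i,j}\eps_{ij}\,\mu(WZ_iZ_j')\longrightarrow2\sqrt2. \]
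Since $W\ge0$, this contradicts \eqref{eq:chsh} for $\rho$ close to $1$.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{thm:class}
Let $S\subseteq G$ be as in \eqref{eq:class}, with $S\cap-S=\{0\}$ and $S-S=G$, and let $\tau=-\id$.
\begin{itemize}\itemsep0pt
\item[\rm(i)] Every standard positive semigroup structure can be realized if and only if $S$ is isomorphic to $\N_0$, $\N_0^2$, $\R_+$ or $\R_+^2$.
\item[\rm(ii)] For $G=\Z^d$, this condition also characterizes the monoids for which every standard structure is associated to a $(G,S,\tau)$-measure space. For $G=\R^d$ the same holds within the class of structures with integral kernels on the interior of $S$.
\item[\rm(iii)] Every positive semigroup structure can be realized if and only if $S$ is total. In this case each of them is associated to a $(G,S,\tau)$-probability space.
\end{itemize}
\end{Theorem}

\begin{proof}
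(i), (ii): For $\N_0$, $\N_0^2$ and $\R_+$ we use Theorem~\ref{thm:rec} and Example~\ref{ex:orders}, and for $\R_+^2$ we use Theorem~\ref{thm:plane}. Every other $S$ is covered by one of Propositions~\ref{prop:latin}, \ref{prop:gauss} and~\ref{prop:affine}. The counterexamples for cones have the required kernels.

(iii) For total $S$ this is \cite[Theorem~3.18]{JNO16}. The counterexamples just used live on probability spaces, so they are positive semigroup structures. The only non-total semigroups they leave are $\N_0^2$ and $\R_+^2$, and these are covered by Proposition~\ref{prop:two}.
\end{proof}

\appendix

\section{Joinings and their moments}\label{app}

Let $(M_y,\nu_y)_{y\in Y}$ be $\sigma$-finite measure spaces. We split each $M_y$ into countably many sets of finite measure, and replace each piece by the spectrum of its $L^\infty$-algebra with the Baire $\sigma$-algebra. This changes neither $L^\infty(M_y)$ nor the integral. Afterwards the compact open sets have finite measure and generate the $\sigma$-algebra.

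Let $\cD_y$ be the space of real functions in $L^1(M_y)\cap L^\infty(M_y)$. The \emph{moments} of a joining $\mu$ are the multilinear forms
\[ m_D\big((f_y)_{y\in D}\big)=\mu\Big(\prod_{y\in D}f_y(X_y)\Big),\qquad f_y\in\cD_y, \]
where $D\subseteq Y$ is finite and non-empty.

\begin{Lemma}\label{lem:mom}
Let $(m_D)$ be multilinear forms that are non-negative on non-negative functions, with $m_{\{y\}}=\nu_y$. Suppose that, for $z\notin D$,
\begin{equation}\label{eq:cons}
m_{D\cup\{z\}}\big((f_y),h_k\big)\to m_D\big((f_y)\big)\qquad\text{whenever}\quad h_k\in\cD_z,\quad0\le h_k\uparrow1.
\end{equation}
Then they are the moments of a unique joining $\mu$. If a permutation of $Y$, together with integral preserving isomorphisms of the corresponding algebras $L^\infty(M_y)$, preserves all moments, then it induces a measure preserving automorphism of $L^\infty(\mu)$.
\end{Lemma}

\begin{proof}
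The form $m_D$ defines a finitely additive function on the ring of compact open subsets of $\prod_{y\in D}M_y$. By compactness it is $\sigma$-additive, so it extends uniquely to a measure $\mu_D$. By \eqref{eq:cons}, these measures are consistent, and
\begin{equation}\label{eq:mbound}
|m_D((f_y))|\le\|f_x\|_1\prod_{y\ne x}\|f_y\|_\infty\qquad\text{for each}\quad x\in D.
\end{equation}
Approximation in one variable at a time shows that $\mu_D$ represents $m_D$.

Fix $o\in Y$ and a function $w>0$ with $\int w\,d\nu_o=1$. The probability measures $w(X_o)\mu_D$, $o\in D$, are consistent and inner regular with respect to compact sets. By Kolmogorov's theorem they have a projective limit, and division by $w(X_o)$ gives $\mu$.

The monomials $\prod_yf_y(X_y)$ span an algebra that is dense in $L^2(\mu)$ and generates $L^\infty(\mu)$. A symmetry of the moments defines a unitary operator that is multiplicative on this algebra, and conjugation by it is the required automorphism.
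\end{proof}

\begin{Lemma}\label{lem:cpt}
Let a transition system on $Y$ be given, and suppose that any two elements of $Y$ have a lower bound. Let $(\mu_i)$ be a net of joinings with
\[ \mu_i\big(f(X_x)f'(X_y)\big)\to\int fP_{xy}f'\,d\nu_x\qquad\text{for}\quad x\le y,\quad f\in\cD_x,\quad f'\in\cD_y. \]
Then the moments of a subnet converge to those of a joining that satisfies {\rm(M1)}.
\end{Lemma}

\begin{proof}
By \eqref{eq:mbound} and Tychonoff's theorem, all moments converge along a subnet. It remains to verify \eqref{eq:cons} for the limit. As all factors are bounded, it suffices to show that
\[ \lim_k\lim_i\mu_i\big(f(X_x)(1-h_k(X_z))\big)=0\qquad\text{for}\quad0\le f\in\cD_x. \]
Choose $o\le x,z$ and $h_l'\in\cD_o$ with $0\le h_l'\uparrow1$. Then
\[ f(X_x)\big(1-h_k(X_z)\big)\le f(X_x)\big(1-h_l'(X_o)\big)+\|f\|_\infty\,h_l'(X_o)\big(1-h_k(X_z)\big). \]
The $\mu_i$-integral of the right hand side converges to
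\[ \int(1-h_l')P_{ox}f\,d\nu_o+\|f\|_\infty\int h_l'\,P_{oz}(1-h_k)\,d\nu_o. \]
This tends to $0$ if we first let $k\to\infty$ and then $l\to\infty$.
\end{proof}

\end{document}
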